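# Planar Octilinear Drawings with One Bend Per Edge in Quadratic Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekos, Gronemann, Kaufmann and Krug proved that every planar graph of maximum degree four has a planar octilinear drawing with at most one bend per edge on an $O(n^2)\times O(n)$ grid, and they asked whether $o(n^3)$ area is possible. We show that an $O(n)\times O(n)$ grid suffices, with no assumption on connectivity. Both dimensions are asymptotically optimal, even for triconnected graphs.

## 1 Motivation

Metro maps and similar schematic diagrams use only horizontal, vertical and diagonal ($45^\circ$) segments. Grid drawings of this kind are called *octilinear*. They are easiest to read when their edges have few bends and their area is small.

Call a planar graph of maximum degree at most $k$ a *$k$-planar* graph. Bekos, Gronemann, Kaufmann and Krug [3] showed that one bend per edge suffices for 4-planar graphs in cubic area. Their first open problem asks whether this area can be reduced.

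We prove that every 4-planar graph has a planar octilinear drawing with at most one bend per edge on an $O(n)\times O(n)$ grid (Theorem 1). This is best possible (Theorem 2).

The extra factor $n$ in [3] arises because a single diagonal segment may require the drawing to be widened by its whole height. We instead keep the drawing inside a right isosceles triangle, where every step needs only constant widening. This restricts the shapes of the edges, and the main work is to find a port assignment that respects the restriction.

## 2 Related Work

With two slopes, every 4-planar graph except the octahedron can be drawn in quadratic area with two bends per edge [5], but one bend does not always suffice. With one bend per edge, Keszegh, Pach and Pálvölgyi [11] used $2\Delta$ slopes for planar graphs of maximum degree $\Delta$. Angelini et al. [1] reduced this to $\Delta-1$ slopes for $\Delta\ge4$, without a polynomial area bound.

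The total number of bends in octilinear drawings is studied in [4]. Bekos, Katsanou, Kindermann and Pavlidi [2] recently obtained polynomial area for $\Delta\ge5$ by allowing more slopes. For one-bend octilinear drawings of 4-planar graphs, they still quote the $O(n^2)\times O(n)$ bound of [3], and we know of no better one.

Several of our tools are not new. Placing a vertex where two diagonals meet is the shift method of de Fraysseix, Pach and Pollack [8]. Short segments that lead edges away from a vertex appear in the mixed model [9, 10]. Stretching along cuts, and the progression from canonical orders to less connected graphs, follow [3].

## 3 Preliminaries

All input graphs are simple. The eight *ports* of a vertex are named by compass directions. As in [3], the two segments of an edge may have any two of the four slopes. **Every definition and statement that involves left and right also stands for its mirror image.**

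**Canonical orders [10].** Let a triconnected plane graph have outer edges $v_1v_2$ and $v_1v_n$. Its vertices can be partitioned into *parts* $P_0=\{v_1,v_2\},P_1,\dots,P_m=\{v_n\}$ with the following properties for $1\le k<m$.

- The graph $G_k$ induced by $P_0\cup\dots\cup P_k$ is biconnected, and all later parts lie in its outer face.
- $P_k$ is a single vertex, or a path (a *chain*) whose vertices have degree two in $G_k$.
- Every vertex of $P_k$ has a neighbor in a later part.

List the vertices of $G_{k-1}$ that have later neighbors, from left to right along the outer face. The neighbors of $P_k$ in $G_{k-1}$ are consecutive in this list. All of them except the leftmost and the rightmost have no neighbor after $P_k$.

**Virtual edges.** A *virtual edge* $uw$ stands for a graph $D$ with *poles* $u,w$ that is planar and biconnected once an edge $uw$ is added. The blocks of $D$ form a path from $u$ to $w$. The *weight* of the virtual edge at $u$ is $\deg_D(u)$, and the edge is *heavy at $u$* if this weight exceeds one. It is *real* if $D$ is a single edge. It is *double* if $D$ is biconnected and both weights are two.

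**Frames.** A *frame* is a 4-planar graph $H$ with three pairwise non-adjacent *terminals* $\ell,r,\tau$ such that:

- $\deg\ell\in\{1,2\}$ and $\deg r=\deg\tau=1$;
- the other vertices, called *inner*, induce a connected graph;
- adding the triangle $\ell r\tau$ gives a biconnected plane graph with this triangle as its outer face.

No two terminals form a separation pair of the augmented graph. Hence the triangle lies in the skeleton of a single R-node of its SPQR-tree [6]. We call this triconnected skeleton the *core*. Its edges other than those of the triangle are virtual edges that partition $H$, and we call them *core edges*.

Inner vertices of the core have degree three or four. So their weights are at most two, and each has at most one edge that is heavy at it. If there is such an edge, the vertex has degree three in the core.

## 4 Octilinear Drawings of 4-Planar Graphs

We describe drawings combinatorially by *schedules*. Section 4.1 turns any schedule into a small drawing, and Sections 4.2–4.4 construct schedules.

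### 4.1 Schedules

A schedule maintains a left-to-right list of *active* points. These are vertices that still have edges to start, and *tips* of half-drawn edges. A point leaves the list when it has nothing left to start. There are three operations.

**Stub.** An active vertex $u$ starts an edge with a horizontal segment at its E port. The free end, a *tip*, enters the list directly to the right of $u$.

**Insertion.** A new vertex $v$ receives up to three *incoming* edges: a *left*, a *middle* and a *right* one, each optional. They start at active points that are consecutive in this order, and $v$ enters the list at the corresponding place. If it has no incoming edge, $v$ may enter anywhere. A left edge is said to *go right*, and has one of three shapes.

| shape | starts at | route | port of $v$ |
|---|---|---|---|
| *straight* | a tip | NE | SW |
| *lifted* | a vertex | N, then NE | SW |
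| *high* | a vertex | NE, then E | W |

A middle edge starts at a vertex, and its shape is chosen later. The vertex at which an edge starts is its *tail*, and $v$ is its *head*. For a straight edge, the tail is the vertex that made the stub. The straight segment may go left or right, whatever the direction of the stub.

**Tent.** Two consecutive active vertices are joined by an edge with one bend, from the NE port of the left one to the NW port of the right one.

Every vertex except the last one inserted must start an edge, and the following rules must hold.

- **(S1)** No port is used twice. A stub at the E port is made only while the NE port is unused.
- **(S2)** A lifted or middle edge is the last edge that its tail starts. A tent is the last edge for at least one of its ends. The tail of a lifted edge going right has an unused NW port.
- **(S3)** At the tail of a middle edge, other edges use at most one of the ports NW and NE. If NE is used, the head has a high left edge.

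**Lemma 1.** *A schedule for a 4-planar graph with $n$ vertices yields a planar octilinear drawing with at most one bend per edge. All vertices and bends are grid points, the width is $O(n)$, and the height is at most half the bound on the width.*

*Proof.* Put two isolated sentinels at $(0,0)$ and $(1,0)$, and keep them at the ends of the list. Write $\alpha=y-x$ and $\beta=y+x$. The *cone* of an active point $p$ is $\{\alpha\ge\alpha(p),\ \beta\ge\beta(p)\}$, and its *ray* goes vertically upwards from $p$.

A *cut* is the graph of a continuous function $x=\gamma(y)$, $y\in\mathbb R$, that avoids all rays and meets the drawing only in the interiors of horizontal segments. It lies in the *gap* between two consecutive active points if it separates their rays. It *hugs* $p$ if, at heights $\ge y(p)$, nothing lies between it and the ray of $p$, except possibly part of a horizontal segment at $p$. We maintain two invariants.

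- **(I1)** The cone of an active point $p$ contains nothing of the drawing except $p$ and, on its boundary, high edges and tents that start at $p$.
- **(I2)** Every gap has a cut. If the NE port of $p$ is unused, the gap to the right of $p$ has a cut that hugs $p$.

By (I1), $\alpha$ strictly decreases and $\beta$ strictly increases along the list.

To *stretch* along a cut, we shift everything on its right by a positive integer and lengthen the crossed segments. This preserves planarity, shapes and (I1). It also preserves (I2), since it can be effected by a homeomorphism that maps each horizontal line to itself.

Every new edge below lies in the cone of its starting point, apart from a horizontal piece in empty space. So the region between the edge and the ray of its starting point is empty. An old cut that passes on one side of that ray can therefore be slid to the same side of the new edge. We do this without further mention. It preserves (I2) at all points not explicitly treated.

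*Stub at $u$.* Stretch by 2 along the cut that hugs $u$ on the right, and put the tip one unit to the right of $u$. Its cone is empty. The old cut can be routed across the stub or to the right of the tip, which gives all the required hugging cuts.

*Tent.* Stretch the gap between the two ends by at most 1, so that the boundaries of their cones meet in a grid point. Draw the tent along these boundaries. One end leaves the list by (S2), and a cut from the gap beyond that end serves the merged gap.

*Insertion of $v$.* Let $a$ be the starting point of the left edge. If there is no left edge, let $a$ be the active point directly to the left of the place of $v$. Define $c$ symmetrically, and let $b$ be the tail of the middle edge, if any.

First stretch every gap next to $a$ or $c$ by 1. By (I1), everything between the rays of $a$ and $c$ has height at most $\bigl(\alpha(a)+\beta(c)\bigr)/2$. Let $h$ be the integer part of this number plus 2.

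Put $\varepsilon_a=-1$ if the left edge is lifted, $\varepsilon_a=0$ if it is straight, and $\varepsilon_a=1$ if it is high or absent. Define $\varepsilon_c$ symmetrically. After stretching a gap between $a$ and $c$ by an amount between 1 and 6, we can place $v$ at height $h$ with

$$\alpha(v)=\alpha(a)-\varepsilon_a,\qquad \beta(v)=\beta(c)-\varepsilon_c .$$

The left and right edges now have their prescribed shapes, with non-diagonal segments of length one.

Because of the first stretch, $v$ lies in the interior of the cone of $b$. If $v$ is directly above $b$, the middle edge is vertical. If $v$ is to the right of $b$, route it NE and then N when the NE port of $b$ is unused. Otherwise route it N and then NE. In the latter case it enters the SW port of $v$, which is free by (S3).

The new edges avoid the old drawing by (I1) and the choice of $h$. The left and right edges lie on different sides of $x=x(v)$. Apart from the vertical piece at $a$ of a lifted edge, the left edge lies in $\{\alpha\ge\alpha(v)\}$. The middle edge lies in $\{\alpha\le\alpha(v)\}$, and it runs along the boundary only if the left edge is high. So the new edges do not cross each other.

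All new points satisfy $\alpha\le\alpha(a)+1$, so they avoid the cones to the left of $a$. If $a$ stays active, then $\varepsilon_a=1$, and only its own high edge meets its cone. The cone of $v$ is covered by the interiors of the cones of $a$ and $c$ and by the empty part of the strip between their rays. Thus (I1) holds.

It remains to find a cut that hugs $v$ on the left. Descend just to the left of the ray of $v$, and continue as follows.

- If the left edge is absent, join a cut of the old gap to the right of $a$.
- If it is high, cross its horizontal segment and then join such a cut.
- If it is straight or lifted, descend along its left side and join the cut that hugged $a$ on the left. This cut exists because $a$ is a tip, or by (S2).

Every operation widens the drawing by at most 10, and there are at most $3n$ operations. The drawing lies below the cones of the sentinels, which bounds its height. ∎

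### 4.2 The Triconnected Case

We now allow virtual edges in a schedule and treat each as a single edge. One end of every tent is declared its tail and the other its head. The schedule is *admissible* if no vertex has two edges that are heavy at it, and every edge $e$ with tail $u$ and head $w$ satisfies the following.

- **(A1)** The weight at $w$ is at most two. If it is two, then $e$ is a left or right edge and $w$ has no middle edge. If both weights are two, then $e$ is not high.
- **(A2)** If $e$ is heavy at $u$, then either **(i)** $e$ is not straight and no other edge uses the ports NW, N, NE of $u$, or **(ii)** $e$ is straight, has weight two at $u$, and $u$ has no incoming edge on the side of the stub.
- **(A3)** If the weight at $u$ is three, then the weight at $w$ is one and $u$ has an unused horizontal port. If $e$ is a middle edge of weight two at $u$, then $u$ has an unused horizontal port or $w$ has a high incoming edge.
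- **(A4)** A straight double edge goes in the direction of its stub. If it goes right, it reserves the W port of $w$ and the NE port of $u$. The latter counts as used by a tent drawn just after the insertion of $w$.

Consider the core of a frame, with a canonical order in which $v_1=\ell$, $v_2=r$ and $v_n=\tau$. The core edge $t\tau$ at $\tau$ is the *top edge*. Since $\tau$ has only one inner neighbor, $P_{m-1}=\{t\}$. We allow the following prescriptions at $\ell$ and $r$.

- The core edge at $r$ is either straight, with $r$ as a tip, or *outward*. Outward means that its inner end starts it with a stub on the outer side, and the tip is left active.
- If $\ell$ has one core edge, it is straight, lifted, high or outward. It must be lifted if it is heavy at $\ell$.
- If $\ell$ has two core edges, let $e_1$ be the one to $P_1$ and $e_2$ the other. In **mode (i)**, $e_1$ is high and $e_2$ is lifted. In **mode (ii)**, $\ell$ is inserted just after $P_1$, $e_1$ is a straight edge into its SE port, and $e_2$ is a straight edge from a stub at its E port.

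**Lemma 2.** *For every such prescription there is an admissible schedule that draws all core edges except the top edge. Its last inner vertex is $t$, and the following hold.*

1. *The ports NW, N, NE of $t$ are unused. No incoming edge of $t$ is straight, unless it comes from a terminal.*
2. *Suppose $t\notin P_1$ has exactly two incoming edges, with left tail $a$ and right tail $b$. Neither edge is high, and the NE port of $b$ is unused. If the NW port of $b$ is used, then $a\ne\ell$ and the NE port of $a$ is unused.*
3. *If the top edge is heavy at $t$, then the E port of $t$ is unused or carries the outward edge to $r$. The same holds for $b$ in (2), if $bt$ is heavy at $b$.*

*Proof.* Each part has a left and a right incoming edge. A vertex that also has a middle edge is a *junction*. Edges to later parts are *outgoing*.

An inner vertex has one or two outgoing edges. If it has two, then it is not a junction and no edge is heavy at it. It has one of the following types:

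- RR: both edges go right;
- RM: the earlier edge goes right and the later one is a middle edge;
- LL or LM: the mirror images of these;
- LR: one edge goes each way.

In the first four types, the earlier edge is called *first* and the later one *last*. A sole outgoing edge is also called last. We repeatedly use the following consequence of the canonical order.

> **(N)** Let $p$ be the left neighbor of $q$ in the list. Suppose that the rightmost undrawn edge of $p$ goes right or is a middle edge, and that the leftmost undrawn edge of $q$ goes left or is a middle edge. Then these are consecutive incoming edges of one part.

Indeed, $p$ and $q$ remain neighbors until one of the two edges is drawn, and the part that receives it must also receive the other.

Let $b$ be an RM vertex with first edge $bz$ and middle edge $bw$. We call $b$ a *pivot* if $z$ has two outgoing edges and one of them is the right edge of $w$.

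Every chain edge will be straight. We call its tail its *anchor*. We say that a vertex $v$ *needs* its E port in the following cases:

- $v$ has type RR, RM or LR;
- $v$ is a pivot (so a pivot needs both horizontal ports);
- $v$ has a double chain edge on its left, and its outgoing edge goes right into a non-junction.

**Events.** We use three kinds of events.

- A vertex that needs its E port may *lose* it.
- A vertex may be *blocked on the right*, meaning that a first edge or a reservation takes its NE port.
- The left or right edge of a junction may be *asked* to be high.

Events originate in the following binary *choices*.

- **(K1)** For a double chain edge, choose the anchor. It becomes blocked on the side of this edge.
- **(K2)** For a chain edge whose ends both need the port facing the edge, choose the anchor. It loses this port.
- **(K3)** For a middle edge that is heavy at its tail, choose the left or the right edge of its head. That edge is asked.

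Any other chain edge is anchored at an end that does not need the port. Events propagate as follows.

- **(P1)** If an RR or RM vertex $v$ other than a pivot loses its E port, its first edge becomes high. Then $v$ is blocked on the right, and the head $z$ of that edge loses its W port if it needs it.
- **(P2)** If the tail of a middle edge is blocked on the right, the left edge of its head is asked.
- **(P3)** If an asked edge goes right, and it is a first edge or its tail has type LR, then its tail loses its E port.

A pivot is never blocked and has no heavy edge. So *no edge is asked at a junction whose middle tail is a pivot*.

If $\ell$ has two core edges, we treat it as an RR vertex that has lost its E port. In either mode, $e_1$ takes the W port of its inner end and $e_2$ cannot be high, exactly as in (P1). A terminal with one core edge causes no event. Indeed, its inner neighbor is then outermost on that side, has only edges going the other way, and does not need the port.

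We must avoid the following *conflicts*, each of which is a pair of events.

- **(C1)** A vertex is blocked on the right, and its last edge goes right and is asked.
- **(C2)** An LR vertex or a pivot loses both horizontal ports.
- **(C3)** A vertex with a double chain edge on its left is blocked on the left and loses its E port.

An event that belongs to a conflict belongs to only one, and it does not propagate.

**Claim A.** *If $z$ needs its W port in (P1), then the blocking of $v$ neither propagates nor takes part in a conflict.*

By (N), the last edge of $v$ and the leftmost outgoing edge of $z$ enter the same part consecutively. There is nothing to prove unless this part is a junction. If $z$ is its middle tail, then $z$ is a pivot, since it needs its W port. So no edge is asked there. Otherwise $v$ is the middle tail and $z$ the right tail. Since $z$ needs its W port and its edge enters a junction, $z$ has two outgoing edges. Then $v$ is a pivot, contrary to (P1).

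**Claim B.** *Every event has at most one possible cause.*

This is immediate for blocking and asking, because an edge can be heavy only at a vertex of degree three in the core, and only one edge can be heavy there.

A vertex $a$ can lose its E port through (K2), through (P1) at the tail of its right incoming edge, or through (P3). The first two exclude each other. Suppose that (P3) is possible at a junction $w$, and that one of the other two is possible through a neighbor $q$. By (N), $q$ is the middle tail of $w$.

In the case of (K2), $q$ needs its W port, so it is a pivot and nothing is asked at $w$. In the case of (P1), the first edge of $q$ enters $a$, and $a$ has two outgoing edges. So $q$ is a pivot, contrary to (P1). This proves the claim.

**Making the choices.** Ignore the harmless blockings of Claim A. Each option of a choice then starts a single *trail* of events, and so does $\ell$ if it has two core edges. By Claim B, the trails are disjoint. So at most two trails end at any conflict.

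Form an auxiliary multigraph whose nodes are the conflicts. Give every trail that ends elsewhere its own end node. Each choice becomes a link between the nodes at which its two trails end. The trail of $\ell$ becomes a link from a new node to the node at which it ends.

All degrees are at most two. Orient every path and cycle consistently, so that the link of $\ell$ points away from its new node. For each choice, take the option whose trail ends at the head of its link. Every node has in-degree at most one, so no conflict occurs.

**Shapes.** We assign shapes to the outgoing edges of inner vertices.

- A first edge is high if (P1) applies, and straight otherwise.
- At an LR vertex, one edge whose port is not lost is straight. It exists by (C2).
- Suppose a vertex is blocked on the left by a double edge and its outgoing edge goes right. This edge is high if it enters a junction, and straight otherwise. The stub is available by (C3).
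- Every remaining left or right edge is high if it is asked, and lifted otherwise. The port is available by (C1).

Every asked edge is now high.

One defect remains. An RM pivot $b$, with $z$ and $w$ as in its definition, may have lost the E port that its straight first edge requires. By (C2) its W port is free. We *switch* the pivot as follows.

1. Insert $w$ before $z$, with its old left edge and with $bw$ as a straight right edge from a stub at the W port of $b$.
2. Give $z$ the straight left edge $wz$, from a stub at the E port of $w$, and the middle edge $bz$.

This reordering is possible because each part between that of $z$ and $w$ attaches entirely to the left or entirely to the right of $b$. We perform those on the left first, then $w$, then the part of $z$, and then those on the right. None of $b,z,w$ is blocked or has a heavy edge, and all other edges keep their shapes.

Two switches cannot share the vertex $z$. Otherwise the second pivot $b'$ would be the right tail of $z$. By (N), $b$ can then lose its E port only by anchoring the chain edge $bb'$, in which case $b'$ keeps its W port.

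Now insert the parts in order. Within a chain, insert the anchor of each edge before its other end. Every vertex makes its stubs immediately after its insertion. Rules (S1) and (S2) hold by the assignment of shapes, and (S3) holds by (P2).

A vertex at which an edge is heavy has one outgoing edge and no other heavy edge. It is not a junction. An outgoing edge that is heavy at its tail is high only if it is asked, and then its head is a junction. These facts give (A1) and (A2). Choices (K3) and (K1), with the shapes above, give (A3) and (A4).

**The last vertex.** The vertex $t$ is not blocked and takes part in no switch. Statements (1) and (3) are clear if $t\in P_1$. Otherwise let $a$ and $b$ be its leftmost and rightmost tails.

If an inner vertex to the right of $b$ is ever active together with $b$, then some such vertex is still active when $t$ is inserted, since a vertex leaves the list only when a new part replaces it. This is impossible. So $b$ has no edge going right and no chain edge on its right, and its right incoming edge is not a first edge. Likewise, $a$ has no edge going left and no chain edge on its left. With the assignment of shapes, this gives (1), (3) and the first assertions of (2).

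Finally, if $b$ is blocked on the left, then $a$ lies in a later part than $b$, or $ab$ is a double chain edge anchored at $b$. In particular, $a\neq\ell$. If $a$ is blocked on the right, the mirror statement holds. These two statements are incompatible, which completes (2). ∎

We will sometimes use the top edge, or the edge $bt$ in (2), as a middle edge. By (3), condition (A3) can fail only if the outward edge to $r$ starts at the same vertex. In our applications, the two edges then also end at the same vertex of the input graph, with weight one. We *exchange* their graphs, so that the heavy one becomes the outward edge. This restores (A3) and satisfies (A2)(ii).

### 4.3 The Biconnected Case

**Lemma 3.** *The virtual edges of an admissible schedule can be replaced by their graphs so that the result is a schedule. Every middle edge that is introduced is accompanied by a left or right edge.*

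*Proof.* Let $e$ be a non-real edge with tail $u$, head $w$ and graph $D$. We replace $e$ by edges with smaller graphs while preserving admissibility. Repeating this proves the lemma.

New operations are performed just before the operation that completes $e$. The exception is mode (ii), where $P_1$ is inserted just before $\ell$ and everything else just after it.

We say that an edge $xw$ *continues* $e$ if $x$ takes over the place in the list from which $e$ was completed, and the edge takes over the role of $e$. High edges, middle edges and tents keep their kind. Straight and lifted edges become lifted edges in the same direction. This is valid whenever the ports NW, N, NE of $x$ are unused.

Consider a biconnected graph $C$ with poles $u,x$, of weight two at $u$ and two or three at $x$. Its *branches* are the edge $ux$, if present, and the components of $C-\{u,x\}$ with their edges to the poles. There are at most two branches.

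We call $C$ *parallel* if it has two branches $D_1,D_2$ such that $D_2$ has an interior vertex and weight one at $x$. If $C$ has weight two at $x$ and is not parallel, then splitting $x$ into $r$ and $\tau$ gives a frame with $\ell=u$. Since $C$ has no cut vertex, $\ell$ has two core edges.

**Case 1: both weights of $e$ are one.** Insert the neighbor $x$ of $u$ in $D$, and give $ux$ the shape of $e$. If $e$ is a tent, make $ux$ high instead. If $e$ is a middle edge, make $ux$ lifted, in a direction allowed by (S2). Such a direction exists by (S3). Then $D-u$ continues $e$ from $x$, which has an unused horizontal port.

**Case 2: $e$ is of kind (A2)(i), has weight one at $w$, and $u$ has an unused horizontal port**, say E. Embed $D$ with $u$ and $w$ on the outer face. Detach an outer edge from $u$ and attach it to a new terminal $r$. With $\ell=u$ and $\tau=w$, this is a frame.

Make a stub at the E port of $u$, and let its tip be $r$. Apply Lemma 2, in mode (i) if $\ell$ has two core edges and with a lifted edge otherwise. The top edge continues $e$. It satisfies (A3) by Lemma 2(3).

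**Case 3: $e$ has weight two at $u$, $D$ is not biconnected, and Case 2 does not apply.** Let $C$ be the block of $D$ at $u$, and let $x\ne w$ be its other pole. We build $C$ to the right of $u$, in mode (i) or (ii) according to the kind of $e$ in (A2).

By mirroring, we may assume the following. In mode (ii), the stub of $e$ is at the E port. In mode (i), $e$ goes right, or is a tent whose head is on the right, or is a middle edge whose head has a high right edge. The last assumption uses (A3).

*(a) $C$ is parallel.* Let $y$ be the neighbor of $u$ in $D_2$. Use $\{y\}$ as $P_1$, the edge $uy$ as $e_1$, and $D_1$ as $e_2$. Insert $x$ with $D_1$ as its left edge and $D_2-u$ as a lifted right edge. The E port of $y$ is unused, as (A3) requires.

*(b) $C$ is not parallel and has weight two at $x$.* Split $x$ into $r$ and $\tau$, and apply Lemma 2 with an outward edge to $r$. Insert $x$ with the top edge as a lifted left edge and the outward edge as its right edge.

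*(c) $C$ is not parallel and has weight three at $x$.* Embed $C$ with both poles on the outer face, and choose an outer edge $f\ne ux$ at $x$. Detach $f$ from $x$ and attach it to $r$. Join a new terminal $\tau$ to $x$.

Since $C$ is not parallel, $f$ is not a bridge of $C-u$, so this is a frame with $\ell=u$. The terminal $\ell$ has two core edges. Otherwise the other end of its single core edge would separate $u$ from an end of $f$ in $C$. Apply Lemma 2 with an outward edge to $r$. This edge will be the right edge of $x$.

If $x$ is not in the core, the top edge consists of a virtual edge $tx$ followed by $x\tau$. Use $tx$ as a lifted left edge of $x$. Otherwise $x=t$ has two incoming edges, with tails $a$ and $b$ as in Lemma 2(2). We redo its insertion.

- If the NW port of $b$ is unused, keep $ax$ as the left edge and make $bx$ the middle edge, exchanging if necessary.
- Otherwise, make $bx$ a high left edge. Then draw $ax$ as a tent with tail $a$. The required NE ports of $a$ and $b$ are unused by Lemma 2(2).

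In each of (a)–(c), the rest of $D$ now continues $e$ from $x$. The ports NW, N, NE of $x$ are unused, except that the last alternative of (c) uses NW. In that alternative the continuing edge has weight one at $x$. By our mirroring assumption, it is valid unless it is a lifted edge going right. We then make it straight, using the free E port of $x$.

**Case 4: $e$ has weight two at $w$, and is either straight or lifted with weight one at $u$, or lifted and double.** Say $e$ is the left edge of $w$. By (A1), $w$ has no middle edge.

If $D$ is double and parallel, proceed as in Case 3(a) in mode (i), but make $D_2-u$ the middle edge of $w$.

Otherwise, split $w$ into $r$ and $\tau$, and apply the mirror image of Lemma 2, building to the left of $\ell=u$. The edge to $r$ is outward. At $\ell$ we prescribe:

- a straight edge from the tip of $e$, if $e$ is straight;
- a high edge, if $e$ is lifted with weight one at $u$ (the NW port is unused by (S2));
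- mode (i), if $e$ is double.

The outward edge becomes the left edge of $w$, and the top edge becomes its middle edge, exchanging if necessary.

**Case 5: $e$ is high and has weight two at $w$.** Its weight at $u$ is one by (A1). Say $e$ is the left edge of $w$, and remove it. Now $w$ has no left edge and its W port is free.

Apply the mirrored construction of Case 3, in mode (ii), to the block of $D$ at $w$. It ends at a vertex $x$ directly to the right of $u$, and the NW port of $x$ is unused. Draw the rest of $D$ as a tent with tail $x$ and head $u$. At $u$, this tent uses the NE port that $e$ used.

**Case 6: $e$ is straight and double**, say going right. We use the ports reserved by (A4).

If $D$ is parallel, let $D_1$ replace $e$. Join a stub at the W port of $w$ by a straight edge to the neighbor $y$ of $w$ in $D_2$. Draw $D_2-w$ as a tent with tail $y$ and head $u$.

Otherwise, split $u$ into $r$ and $\tau$, and let the tip of $e$ be $r$. Apply the mirror image of Lemma 2 with $\ell=w$ in mode (ii). Draw the top edge as a tent with tail $t$ and head $u$.

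By (A1)–(A3), these cases are exhaustive. The new edges are admissible by Lemma 2 and the remarks in each case.

The other edges remain admissible as well. At a pole where $e$ is heavy, no other edge is heavy. At a pole where $e$ has weight one, the new edge keeps the port of $e$, except for last edges in Cases 1 and 4, which move to an unused port. Finally, a high edge into a vertex with a middle edge remains high, since Case 5 cannot apply to it. ∎

### 4.4 The Simply Connected Case

We process the blocks from a root outwards. A vertex has three *slots* for incoming edges: left, middle and right. We *attach* a block $B$ at a scheduled vertex $v$ by building it just before the insertion of $v$, at the place in the list that corresponds to vacant slots.

- If $B$ is a bridge $vy$, insert $y$ without incoming edges. Let $yv$ fill any vacant slot, as a lifted or middle edge.
- If $\deg_B v=2$, we use the middle slot and a side slot, say the left. Choose an edge $vy$ of $B$ and insert $y$ without incoming edges. Draw $yv$ as a straight left edge, from a stub at the W port of $y$. Use $B-vy$ as a virtual middle edge. This is admissible because the E port of $y$ is unused.
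- If $\deg_B v=3$, we use all three slots. Split $v$ into $\ell,r,\tau$ and apply Lemma 2 with two outward edges. These become the left and right edges of $v$. The top edge becomes its middle edge, exchanging if necessary.

We then expand all virtual edges by Lemma 3.

Afterwards every vertex $z\ne v$ of $B$ starts an edge of $B$, so it has at least $4-\deg_B z$ vacant slots. If $\deg_B z=2$, then $z$ has at most one incoming edge, and this is not a middle edge. So the middle slot and a side slot are vacant. Filling vacant slots cannot violate (S1)–(S3). Hence all further blocks at $z$ can be attached in turn.

A connected 4-planar graph with a vertex of degree at most three therefore has a schedule. Take that vertex as the last one, and attach its blocks, any non-bridge block first. We can now prove the main theorem.

**Theorem 1.** *Every 4-planar graph with $n$ vertices has a planar octilinear drawing with at most one bend per edge on an $O(n)\times O(n)$ integer grid.*

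*Proof.* Components can be placed side by side. By Lemma 1 and the discussion above, it remains to treat a connected 4-regular graph. Such a graph has no bridge. So in a leaf block $B$, all vertices have degree four, except at most one of degree two.

We first find adjacent vertices $x,y$ of degree four in $B$ that lie in no separation pair of $B$. If $B$ is triconnected, any edge will do. Otherwise the SPQR-tree of $B$, taken without Q-nodes, has at least two leaves. Each leaf is an S-node or an R-node, and each S-leaf has its own non-pole vertex of degree two. So some leaf is an R-node. Its skeleton remains connected when the two poles are removed, and we take two adjacent non-pole vertices.

Insert $x$, and start the edge $xy$ with a stub at its W port. Regard $B-xy$, together with a dummy edge $y\tau$, as a lifted virtual edge from $x$ to $\tau$. Expand it by Case 2 of Lemma 3.

A non-real edge of the resulting core would give a separation pair of $B$ at its ends, where all three terminals are read as $x$. Hence the core edges at the terminals and at $y$ are real. So $y=t$ is a junction whose three incoming edges are real. By Lemma 2(1), none of them is straight.

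Expand the remaining virtual edges, attach all other blocks, and apply Lemma 1 up to the insertion of $y$. Apart from the sentinels, the list now consists of the tip of $xy$ and the three tails $a,b,c$ of $y$, in this order. The N ports of $a,b,c$ are unused.

Let $W=O(n)$ be the distance between the sentinels. Stretch the gap between the tip and $a$ by $2W$. Place $y$ where the NE ray of the tip meets the vertical ray of $a$. Draw the four edges as follows:

- from the tip, NE into the SW port of $y$;
- from $a$, N into the S port;
- from $b$, N and then NW into the SE port;
- from $c$, N and then W into the E port.

The vertex $y$ has height more than $2W$, so the two new bends lie above the old drawing. By (I1), no crossings arise. The width and the height remain $O(n)$. ∎

## 5 A Note on the Lower Bound

The classical nested-triangles argument [7, 8] shows that Theorem 1 is optimal.

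**Theorem 2.** *For every $n=3k$ with $k\ge 2$, there is a triconnected 4-planar graph with $n$ vertices for which every planar octilinear grid drawing with at most one bend per edge has width and height $\Omega(n)$.*

*Proof.* Take $k$ triangles and join consecutive ones by perfect matchings, forming a stack of prisms. This graph is triconnected, so its embedding is unique up to the choice of the outer face. For every such choice, at least $k/2$ of the triangles are nested.

Two octilinear lines through grid points meet in a point with half-integer coordinates. So each of the nested triangles extends the bounding box of the previous one by at least $1/2$ on every side. ∎

## 6 Conclusions

The worst-case area of planar octilinear drawings of 4-planar graphs with one bend per edge is $\Theta(n^2)$. This settles the 4-planar part of the first open problem of [3]. Our method does not settle the 5-planar part, since the port assignment relies on every vertex having at most two outgoing edges in the canonical order. The following questions remain open.

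- Do 5-planar graphs have one-bend planar octilinear drawings of polynomial area?
- Our construction may change the embedding. Is quadratic area possible for every prescribed embedding?
- Can the drawings of Theorem 1 be computed in linear time, as those of [3] can?

## References

1. P. Angelini, M. A. Bekos, G. Liotta, F. Montecchiani. Universal slope sets for 1-bend planar drawings. *Algorithmica* 81, 2019.
2. M. A. Bekos, E. Katsanou, P. Kindermann, M. E. Pavlidi. How many slopes does polynomial area cost? *SWAT 2026*; arXiv:2605.31098.
3. M. A. Bekos, M. Gronemann, M. Kaufmann, R. Krug. Planar octilinear drawings with one bend per edge. *J. Graph Algorithms Appl.* 19(2):657–680, 2015; arXiv:1408.5920.
4. M. A. Bekos, M. Kaufmann, R. Krug. On the total number of bends for planar octilinear drawings. *J. Graph Algorithms Appl.* 21(4):709–730, 2017.
5. T. Biedl, G. Kant. A better heuristic for orthogonal graph drawings. *Comput. Geom.* 9, 1998.
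6. G. Di Battista, R. Tamassia. On-line planarity testing. *SIAM J. Comput.* 25, 1996.
7. D. Dolev, F. T. Leighton, H. Trickey. Planar embedding of planar graphs. *Advances in Computing Research* 2, 1984.
8. H. de Fraysseix, J. Pach, R. Pollack. How to draw a planar graph on a grid. *Combinatorica* 10(1):41–51, 1990.
9. C. Gutwenger, P. Mutzel. Planar polyline drawings with good angular resolution. *Graph Drawing 1998*.
10. G. Kant. Drawing planar graphs using the canonical ordering. *Algorithmica* 16, 1996.
11. B. Keszegh, J. Pach, D. Pálvölgyi. Drawing planar graphs of bounded degree with few slopes. *SIAM J. Discrete Math.* 27, 2013.
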